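\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HR}{{}^*\mathbb{R}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{Deterministic Distance Selection in $o(n^{4/3})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distance selection problem, we are given $n$ points in the plane and an integer $K$, and we must find the $K$-th smallest of their pairwise distances. The fastest known algorithms, a randomized one of Chan and Zheng (2023) and a deterministic one of Wang (2026), take $O(n^{4/3})$ time, and it has been suggested that this is optimal. We show that it is not. We give a deterministic algorithm that runs in $o(n^{4/3})$ time on the real RAM, for arbitrary real coordinates and every $K$. The pairs within a given distance can be counted in the same time. The proof uses compactness and gives no explicit rate for the saving.

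For two point sets of sizes $m\le n\le m^2$, we solve the bichromatic problem in $O(n\log m\log(2n/m))+o(m^{2/3}n^{2/3})$ time as $m^2/n\to\infty$.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in the plane and an integer $1\le K\le\binom n2$. The \emph{distance selection problem} is to compute the distance of rank $K$ among the pairs of $P$.

Chazelle~\cite{Ch85} was the first to solve the problem in subquadratic time. Faster deterministic algorithms were found by Agarwal, Aronov, Sharir, and Suri~\cite{AASS} and by Goodrich~\cite{Go}. Katz and Sharir~\cite{KS} reached $O(n^{4/3}\log^2n)$ time, and Wang and Zhao~\cite{WZ} reached $O(n^{4/3}\log n)$. Chan and Zheng~\cite{CZ} obtained $O(n^{4/3})$ expected time, and Wang~\cite{W26} recently matched this bound deterministically.

The bound $n^{4/3}$ is shared by many relatives of Hopcroft's problem, for which Erickson~\cite{Er} proved an $\Omega(n^{4/3})$ lower bound for partitioning algorithms. On this evidence, Wang~\cite{W26} suggests that the complexity of distance selection may be $\Theta(n^{4/3})$. Even for counting the pairs within a given distance, the best previous bound we know of is $O(n^{4/3})$~\cite{CZ,W23}.

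\paragraph{Our result.}
We work on the real RAM, with arithmetic operations, square roots, and comparisons. There is no floor function and no access to the bits of the input. We make no general position assumption.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be sets of $n$ points each in the plane. The $K$-th smallest distance between $A$ and $B$ can be computed deterministically in $o(n^{4/3})$ time, uniformly in $1\le K\le n^2$. So can the number of these distances that are at most a given value.
\end{theorem}

The problem for one set is the case $A=B=P$ with rank $n+2K$. Sets of different sizes are treated in Theorem~\ref{thm:asym}. Theorem~\ref{thm:main} is achieved by a single uniform algorithm, so it rules out an $\Omega(n^{4/3})$ lower bound on the real RAM. It does not lower the exponent $4/3$, and the algorithm is not practical.

\subsection{Our techniques}

\paragraph{The bottleneck.}
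Cuttings reduce the comparison of all distances with a value $\delta$ to $O((n/q)^{4/3})$ subproblems of a large constant size $q$. With the decision tree method of Chan and Zheng~\cite{CZ}, one can guess the answers to these subproblems and rarely be wrong. The guesses still have to be verified. Our main task is to show that \emph{finitely many} verification programs of length $o(q^{4/3})$ suffice for all instances of size $q$. By compactness, it is enough to find one short program for each instance whose coordinates may involve infinitesimals.

\paragraph{Instances in a frame.}
After a suitable rescaling, which we call a \emph{frame}, rational approximations of the coordinates settle all pairs except those that are infinitesimally close to distance $\delta$. These pairs come from an incidence graph. If this graph is sparse, we check its edges one by one. If it is dense, we show that very few points generate a large part of it in very few rounds. The generated points are close to rational functions of low degree in few variables. The conditions to be checked then lie in a linear space of small dimension, and a few tests imply all of them.

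\paragraph{Finding frames.}
A frame is of no use if many points are infinitesimally close to one circle. To find good frames, we map a point to the numbers of arcs of various directions below it. The image lies on a Lipschitz surface, which is almost flat at most places. We prove that flat places with many crossings have good frames, and that the other places are cheap for ordinary cuttings.

\paragraph{Related ideas.}
Currier, Solymosi, and Yu~\cite{CSY} proved that nearly extremal point-line configurations are rigid, in the sense of Dvir, Garg, Oliveira, and Solymosi~\cite{DGOS}. Theorem~\ref{thm:gen} is in the same spirit. It also bounds the depth of the construction, and its proof is different. Deducing many linear inequalities from membership in one simplex goes back to point location in hyperplane arrangements~\cite{Me}, and inferring signs from the sizes of other values is central in~\cite{KLM}. The first three phases of our selection algorithm follow the scheme of Wang~\cite{W26}, with $\eps$-approximations in place of expanders.

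\paragraph{Outline.}
Section~\ref{sec:pre} reviews cuttings and defines certificates. Section~\ref{sec:gen} proves the generation theorem. Sections~\ref{sec:frame} and~\ref{sec:cert} construct short certificates, first in a frame and then in general. Section~\ref{sec:sel} gives the algorithm, and Section~\ref{sec:asym} treats the asymmetric case.

\section{Preliminaries}\label{sec:pre}

We write $\|ab\|$ for the Euclidean distance and $S$ for the multiset of distances between $A$ and $B$. A \emph{biclique} is a product $A'\times B'$ with $A'\subseteq A$ and $B'\subseteq B$. Its \emph{size} is $|A'|+|B'|$.

\subsection{Partial biclique partitions}

To allow degenerate inputs, we follow the usual convention that cells are relatively open and that edges and vertices count as cells. A curve \emph{crosses} a cell if it meets the cell without containing it.

\begin{lemma}[\cite{Ch93,W23}; see also {\cite[Theorem 1]{W26b}}]\label{lem:cut}
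Given $n$ lines or circular arcs and $1\le r\le n$, one can compute in $O(nr)$ time nested partitions $\Xi_0,\dots,\Xi_{\lceil\log_c r\rceil}$ of the plane, where $c>1$ is a constant, together with the curves crossing each cell. The partition $\Xi_i$ has $O(c^{2i})$ cells, each crossed by at most $n/c^i$ curves. Each cell is a pseudo-trapezoid determined by $O(1)$ curves and has $O(1)$ children. If $\chi$ pairs of curves intersect, the last partition has $O(r^{3/2}+\chi r^2/n^2)$ cells.
\end{lemma}

Fix one or two radii. A biclique is \emph{resolved} if all its distances compare with the radii in the same known way.

\begin{lemma}[see \cite{WZ,W26}]\label{lem:part}
Let $|A|=m$, $|B|=n$, and $1\le r\le n$. In $O(nr+m\log 2r)$ time, $A\times B$ can be partitioned into explicitly listed resolved bicliques and $O(r^2)$ subproblems, each with at most $\lceil m/r^2\rceil$ points of $A$ and $O(n/r)$ points of $B$.

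If $m=n\ge s$, then in $O(n^{4/3}s^{-1/3}\log n)$ time we can instead obtain $O((n/s)^{4/3})$ subproblems with at most $s$ points on each side.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to the circles centered at $B$, and send the points of $A$ down the hierarchy. For each cell, take the centers with a circle crossing its parent but none crossing the cell. With the points in the cell, they form $O(1)$ resolved bicliques. The subproblems come from the leaf cells, whose point sets we split as needed. For the second statement, take $r=(n/s)^{1/3}$ and repeat in every subproblem with the sides exchanged.
\end{proof}

\subsection{Certificates}

An \emph{instance} consists of two lists of points $A,B$ and a number $\delta>0$. Let $f(a,b)=\|ab\|^2-\delta^2$. The signs of these values form the \emph{sign matrix} of the instance.

A \emph{test program} is a straight-line program on the coordinates and $\delta$. It may use rational constants, the operations $+,-,\times,\div,\sqrt{\ }$, and assertions that a value is positive or is zero. It \emph{accepts} an instance if all operations are defined and all assertions hold. A true predicate of constant description complexity can be asserted with $O(1)$ instructions.

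Fix a nonprincipal ultrafilter on $\mathbb N$, and let $\HR$ be the ordered field of real sequences modulo equality almost everywhere. An instance over $\HR$ is a sequence of real instances of one finite size. A program accepts it if and only if it accepts almost all of its terms. First-order facts about $\R$ remain true over $\HR$, so we use cuttings and elementary geometry there freely.

For $y\ge0$, write $x\preceq y$ if $|x|\le Cy$ for some integer $C$, and $x\prec y$ if $|x|\le y/C$ for all positive integers $C$. We call $x$ \emph{finite} if $x\preceq1$ and \emph{infinitesimal} if $x\prec1$. A finite $x$ is infinitesimally close to a unique real number $\bar x$. The constant in $\preceq$ may depend on the instance, but bounds written with $O(\cdot)$ or $o(\cdot)$ never do.

\begin{definition}
Let $E\subseteq A\times B$ in an instance over $\HR$. A test program \emph{certifies} $E$ if it accepts this instance, and every real instance that it accepts has the same signs on $E$ as this one. The least length of such a program is $\cost(E)$.
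\end{definition}

The cost is subadditive, and $\cost(E)=O(|E|)$.

\begin{lemma}\label{lem:base}
If $|A|=m$ and $|B|=n$, then $\cost(A\times B)=O((mn)^{2/3}+m+n)$.
\end{lemma}

\begin{proof}
Record the run of the cutting algorithm in Lemma~\ref{lem:part}, with each comparison turned into an assertion, and assert the leaf cell of each point. Only finitely many programs arise in this way, so one of them accepts almost all terms of the instance. It certifies the resolved bicliques and has length $O(nr+m)$.

With $r=n$ we get the bound $O(n^2+m)$, and by symmetry also $O(m^2+n)$. We may thus assume $\sqrt n\le m\le n^2$. Take $r=(m^2/n)^{1/3}$ and use the second bound in each subproblem. The total is $O(nr+m+m^2/r^2)$.
\end{proof}

\section{Generating a dense incidence graph}\label{sec:gen}

An \emph{incidence graph} is a subgraph of the graph of incidences in $\R^2$ between distinct points and distinct curves, where the curves are all nonvertical lines or all unit circles. By duality, exchanging the two sides gives an incidence graph again. With $m$ points and $n$ curves, the number of edges is~\cite{ST,SST}
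\begin{equation}\label{eq:st}
O((mn)^{2/3}+m+n).
\end{equation}
A \emph{$(u,w)$-box} is an incidence graph with at most $u^2w$ points and at most $uw^2$ curves. Some vertices are chosen as \emph{seeds} and are considered \emph{generated}. In each round, every vertex with three generated neighbors becomes generated.

\begin{theorem}[Generation]\label{thm:gen}
For every $c>0$ there are arbitrarily large integers $D$, with integers $h,k\ge1$ satisfying $hk\le(\log D)^{0.9}$, such that the following holds. In every $(D,D)$-box with at least $cD^4$ edges, some set of at most $k$ points generates at least $D^{2.9}$ non-isolated points within $h$ rounds.
\end{theorem}

\paragraph{Splitting a box.}
Consider a $(u,w)$-box and divisors $r_1\mid r_2\mid\dots\mid r_j$ of $u$. Build a hierarchy of cuttings for the curves, and list the points in the order of its leaves. For each $i$, take the first level guaranteed to have at most $uw^2/r_i$ curves crossing each cell. Cut the list between the cells of that level, and also after every $u^2w/r_i^2$ points. Each piece, with the curves crossing its cell, is a $(u/r_i,w)$-box. There are $O(r_i^2)$ such boxes, and they are nested as $i$ grows.

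An edge is lost only if its curve contains the cell of its point. For each point, at most one curve contains a one-dimensional cell on its path from the root. The other lost edges can be charged to a curve crossing the parent of a vertex cell. Hence $O(uw^2r_j+u^2w)$ edges are lost. By duality, we can reduce $w$ in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $H$ be an integer that is large in terms of $c$. For $0\le i\le1000$, put
\[
M=H^2,\qquad g_i=M^{12H^i},\qquad D_i=g_i^{10},\qquad D=D_{1000}.
\]
For $i=999,\dots,0$, split each $(D_{i+1},D_{i+1})$-box into $(D_i,D_{i+1})$-boxes, using the powers of $g_i$ as divisors. Then split each of these in the same way into $(D_i,D_i)$-boxes. This gives a tree of boxes of depth $O(H)$. A path from the root involves only $2000$ hierarchies, so a level of $(u,w)$-boxes has $O(D^4/(uw)^2)$ boxes. We delete the $O(D^4/D_0)$ lost edges.

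As long as some $(u,w)$-box has a point of positive degree below $w/M$, or a curve of positive degree below $u/M$, delete the edges of that vertex in that box from the whole tree. Each box causes at most $2(uw)^2/M$ deletions, for a total of $O(D^4/H)$. At least $cD^4/2$ edges survive, so some leaf has $\Omega(cD_0^4)$ edges. By~\eqref{eq:st}, it has at least $D_0^3/g_0$ non-isolated points. These are the seeds.

We climb from this leaf to the root. We claim that at least $u^2w/g$ non-isolated points of the current $(u,w)$-box get generated, where $g$ is the ratio $g_i$ of the last step. The ratios never decrease. Hence, on entering a box, we already have $\alpha u^2w$ such points with $\alpha=g^{-3}$, and $u,w\ge g^{10}$.

These points have at least $\alpha(uw)^2/M$ edges in the box. Suppose that $\beta uw^2$ curves are adjacent to three or more of them. The other curves take at most $2uw^2$ of the edges, so~\eqref{eq:st} gives
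\[
\alpha(uw)^2/M=O\big((\alpha\beta)^{2/3}(uw)^2+u^2w+uw^2\big).
\]
The last two terms are negligible, and thus $\beta\ge\alpha^{1/2}/M^2$. By the dual argument, the next round generates $\alpha'u^2w$ points with $\alpha'\ge\alpha^{1/4}/M^3\ge1/g$. This proves the claim.

At the root we have $D^3/g_{999}\ge D^{2.9}$ generated points. We used $h=O(H)$ rounds and at most $k=D_0^3=H^{720}$ seeds, while $\log D\ge H^{1000}$.
\end{proof}

\section{Certificates in a frame}\label{sec:frame}

In this section and the next, instances are over $\HR$ and are scaled so that $\delta=1$.

\begin{definition}
A \emph{frame} for $(A,B)$ consists of points $a_0,b_0$ with $\|a_0b_0\|=1$ and numbers $0<\rho,\sigma\le1$, all computable from the input by $O(1)$ operations, such that for all $a\in A$ and $b\in B$,
\[
\|aa_0\|,\|bb_0\|\le\tfrac1{10},\qquad \|aa_0\|\preceq\rho,\qquad \|bb_0\|\preceq\sigma,\qquad f(a,b_0),\,f(a_0,b)\preceq\rho\sigma.
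\]
A pair $(a,b)$ is \emph{near} if $f(a,b)\prec\rho\sigma$.
\end{definition}

\begin{theorem}[Frame Certificates]\label{thm:frame}
There is a function $\omega(q)=o(q^{4/3})$ with the following property. Suppose that $(A,B)$ has a frame, $|A|=m$, $|B|=n$, and each $b\in B$ is near to at most $d$ points of $A$. Then
\[
\cost(A\times B)\le O\big(d^{1/18}m^{11/18}n^{2/3}\big)+\omega(m+n).
\]
\end{theorem}

\subsection{The graph of near pairs}

The hypothesis on $d$ is not used until Section~\ref{sec:clusters}, so for now we may assume $\rho\le\sigma$ by symmetry. Move $a_0$ to the origin and $b_0$ to $(0,1)$, and put $\mu=\rho\sigma$. For $a=(x,y)$ and $b=(u,1+v)$, define
\begin{align*}
X&=\frac x\rho,& Y&=\frac{x^2+y^2}{\rho^2},& Z&=\frac{x^2+y^2-2y}{\mu},\\
U&=\frac{u}{(1+v)\sigma},& V&=\frac{v}{(1+v)\sigma^2},& W&=\frac{u^2+v^2+2v}{(1+v)\mu}.
\end{align*}
The numerators of $Z$ and $W$ are $f(a,b_0)$ and $f(a_0,b)$. In particular $v\preceq\sigma^2$, and all six quantities are finite. Expanding $f$ gives
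\begin{equation}\label{eq:F}
F(a,b):=\frac{f(a,b)}{(1+v)\mu}=Z+W-2XU-\mu YV.
\end{equation}
A pair is near exactly when $F(a,b)\prec1$. All other pairs are certified with $O(m+n)$ instructions: assert that $\rho$, $\sigma$, and all $1+v$ are positive, and confine $\mu$ and all the above quantities to short enough rational intervals.

We divide each of $A$ and $B$ into \emph{clusters}. If $\rho\prec1$, we represent $a$ by the point $(\bar X,\bar Z)$ and $b$ by the line $Z=2\bar UX-\bar W$. Otherwise $\mu$ is not infinitesimal, and we represent $a$ by $\bar a$ and $b$ by the unit circle centered at $\bar b$. A cluster consists of all elements with the same representative. In both cases, a pair is near if and only if its representatives are incident.

\begin{lemma}\label{lem:cond}
If $b$ is near to $a_1,a_2,a_3$ from distinct clusters, then the $\bar X_i$ are distinct and the vectors $(1,\bar X_i,\bar Y_i)$ are independent. The same holds for $\bar U_i$ and $(1,\bar U_i,\bar V_i)$ if $a$ is near to $b_1,b_2,b_3$ from distinct clusters.
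\end{lemma}

\begin{proof}
If $\rho\prec1$, distinctness follows from $\bar Z+\bar W=2\bar X\bar U$. Otherwise the $\bar a_i$ lie on a lower semicircle, so their abscissas differ. The $\bar b_i$ lie above the $x$-axis on a circle enclosing the origin, so their ratios $\bar u/(1+\bar v)$ differ.

We turn to independence. If $\rho\prec1$, then $2y/\rho=\rho Y-\sigma Z$ gives $\bar Y=\bar X^2+\bar\sigma^2\bar Z^2/4$. On the line representing $b$, this is a quadratic in $\bar X$ with leading coefficient at least $1$, and Vandermonde's determinant applies. Otherwise the $\bar a_i$ lie on a circle and are not collinear. On this circle, $x^2+y^2$ is an affine function in which $y$ has coefficient $2(1+\bar v)\ne0$. So the vectors are again independent.

If $\sigma\prec1$, then $2\bar V=\overline{\rho/\sigma}\,\bar W-\bar U^2$. Since $\bar W$ is affine in $\bar U$ among the neighbors of $a$, Vandermonde's determinant applies once more. Otherwise the $\bar b_i$ are distinct points of the unit circle centered at $\bar a$. They are not collinear, and $(\bar U,\bar V)$ is the image of $\bar b$ under a projective transformation.
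\end{proof}

\subsection{The case of singleton clusters}

\begin{lemma}\label{lem:single}
If $m,n\le q$ and every cluster is a singleton, then the near pairs have cost $o(q^{4/3})$.
\end{lemma}

\begin{proof}
The near pairs are the edges of an incidence graph. Fix $c>0$. We will choose a large constant $D$, and we let $q\ge D^3$. We show that whenever more than $cq^{4/3}$ edges are uncertified, at least $D^{3.8}$ of them can be certified at cost $O(D^{3.1})$. By~\eqref{eq:st}, the total cost is then $O((c+D^{-0.7})q^{4/3})$, which suffices.

Split the graph of uncertified edges, once on each side, into $O(q^{4/3}/D^4)$ boxes of type $(D,D)$. This loses $O(q^{4/3}/D)$ edges, so some box has $\Omega(cD^4)$ edges. We work in this box.

\emph{Choosing a threshold.}
Sort the edges by increasing $|F|$, and cut the list into $T$ blocks of nearly equal size, where $T$ is large in terms of $c$. A vertex is \emph{alive at time $i$} if at least $D^{0.9}$ of its edges come after block $i$. Choose $i$ so that at most $2D^3/T$ vertices die between times $i-1$ and $i$. These vertices span $O(D^4/T^{4/3})$ edges. At most $2D^{3.9}$ edges of block $i$ have an endpoint that is not alive at time $i-1$.

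Therefore $\Omega(cD^4/T)$ edges of block $i$ have an endpoint that is alive at time $i$. The right side of~\eqref{eq:F} and Lemma~\ref{lem:cond} are symmetric in $A$ and $B$, so we may assume that this endpoint is in $A$ for half of them. Apply Theorem~\ref{thm:gen} to that half; this is where $D$ is chosen. Let $\tau$ be the largest $|F|$ in block $i$, which is infinitesimal and possibly zero. We obtain at least $D^{2.9}$ points of $A$ that are generated from at most $k$ seeds in $h$ rounds, through edges with $|F|\le\tau$. Being alive, these points have at least $D^{3.8}$ edges with $|F|\ge\tau$. We certify those edges.

\emph{Approximating the generated points.}
Let $\mathbf x$ be the list consisting of $\mu$, $\tau$, and the values $X,Y,Z$ of the seeds. For each generated $a$ we construct rational functions $\tilde X,\tilde Y,\tilde Z$ of $\mathbf x$, with rational coefficients, such that
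\begin{equation}\label{eq:proxy}
X-\tilde X,\quad \mu(Y-\tilde Y),\quad Z-\tilde Z\ \preceq\ \tau.
\end{equation}
We do the same for $U,V,W$ at each generated $b$. A seed uses its own values.

Suppose $b$ is generated by $a_1,a_2,a_3$. By~\eqref{eq:F} and~\eqref{eq:proxy}, the true values $W,U,V$ satisfy
\[
\tilde Z_j+W-2\tilde X_jU-\tilde Y_j\,(\mu V)=0\qquad(j=1,2,3)
\]
up to errors $\preceq\tau$. If $\tau\prec\mu$, then $\tilde X_j-X_j$ and $\tilde Y_j-Y_j$ are infinitesimal. By Lemma~\ref{lem:cond}, the matrix of this system in the unknowns $W,U,\mu V$ has an inverse with finite entries. Its exact solution gives $\tilde W,\tilde U,\tilde V$. If instead $\mu\preceq\tau$, we set $\tilde V=0$ and solve the first two equations for $\tilde W,\tilde U$, using $\bar X_1\ne\bar X_2$. The step from $B$ to $A$ is symmetric. The number of rounds is finite, so~\eqref{eq:proxy} holds throughout.

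Let $R$ be a positive integer bounding all $|U|$ and $|V|$. By adding rational multiples of $\tau$ to $\tilde X$ and $\tilde Z$, and of $\tau/\mu$ to $\tilde Y$, we make each error in~\eqref{eq:proxy} at most $\tau/(10R)$. Write each triple over a common denominator. By Cramer's rule, a round raises the degree from $e$ to at most $3e+1$, so the final degree is at most $4^{h+1}$. The number of monomials in $\mathbf x$ up to this degree is $N=2^{O(hk)}=D^{o(1)}$.

\emph{The program.}
It computes $\mathbf x$, the $N$ monomials, and the approximations. It asserts the sign of $\tau$, the signs of the denominators, the error bounds $\tau/(10R)$, and $|U|,|V|\le R$. This takes $O(D^3N)$ instructions. Let $\tilde F$ be the right side of~\eqref{eq:F} with $\tilde X,\tilde Y,\tilde Z$ in place of $X,Y,Z$. In every accepted instance, $|F-\tilde F|\le0.4\tau$.

Consider one of the edges to be certified. In our instance, either $\tau=0$ or $|\tilde F|\ge0.6\tau$. In both cases, it is enough to certify the signs of $\tilde F\pm\tau/2$. Fix $b$ and clear the denominators. These expressions, for all generated $a$, become rational linear forms in the same $4N$ quantities, namely the monomials multiplied by $1$, $U$, $V$, and $W$.

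The forms cut $\R^{4N}$ into rational cones, which can be subdivided into finitely many relatively open rational simplicial cones. Each of these is defined by $4N$ linear equations and strict inequalities. The program asserts membership in the one that contains our instance, using $O(N^2)$ instructions. Over all $b$, the length is $O(D^3N^2)=O(D^{3.1})$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:frame}}\label{sec:clusters}

By Lemma~\ref{lem:base}, we may assume $1\le d\le m$. Put $q=m+n$ and $k_0=(m/d)^{1/2}$. Ignore clusters that are in no near pair. The \emph{weight} of a cluster is its size divided by $m$ or $n$, according to its side. Clusters of $A$ have weight at most $d/m\le1/k_0$. Fewer than $k_0$ clusters of $B$ have weight above $1/k_0$, and together they are near to at most $k_0d$ points. By Lemma~\ref{lem:base}, their near pairs cost $O((d/m)^{1/3}(mn)^{2/3}+q)$.

Fix a large constant $M$. For $k=k_0,2k_0,4k_0,\dots$ up to $q/M$, consider the incident pairs of clusters whose larger weight is in $(1/(2k),1/k]$. We treat those whose heavier cluster is in $A$, the others being symmetric. At most $2k$ clusters $z$ of $A$ occur. Let $n_z$ be the number of elements near to $z$ that lie in clusters of $B$ of weight at most $1/k$.

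Deal the members of these clusters of $B$ cyclically into $\lfloor n/k\rfloor$ layers. Each layer has $O(k)$ elements, all from distinct clusters. Applying~\eqref{eq:st} to each layer gives $\sum_zn_z=O(nk^{1/3})$. By Lemma~\ref{lem:base} and H\"older's inequality, the cost is
\[
\sum_zO\big((mn_z/k)^{2/3}+m/k+n_z\big)=O\big(k^{-1/9}(mn)^{2/3}+qk^{1/3}\big).
\]
The sum over $k$ is $O((d/m)^{1/18}(mn)^{2/3}+M^{-1/3}q^{4/3})$.

The remaining near pairs join clusters of size at most $M$. They are covered by $M^2$ subinstances with singleton clusters, and so cost $o(q^{4/3})$ by Lemma~\ref{lem:single}. Since $M$ is arbitrary, the theorem follows. \qed

\medskip
Replacing $\omega(q)$ by $q\max_{s\le q}\omega(s)/s$, we may assume that $\omega$ is nondecreasing and superadditive.

\section{Certificates for all instances}\label{sec:cert}

A finite family of test programs is \emph{complete for size $q$} if every real instance with $|A|=|B|=q$ is accepted by some member, and the instances accepted by any one member share a sign matrix.

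\begin{theorem}[Short Certificates]\label{thm:cert}
For every $q$, there is a complete family for size $q$ whose programs have length $o(q^{4/3})$.
\end{theorem}

It suffices to prove that $\cost(A\times B)=o(q^{4/3})$ for instances over $\HR$ with $|A|,|B|\le q$. Indeed, list the countably many programs within this length bound that determine the sign matrix. If no finite prefix of the list is complete, choose a real instance $I_i$ that is rejected by the first $i$ programs. The instance $(I_i)$ over $\HR$ is then rejected by all of them, a contradiction.

\subsection{A Lipschitz surface}

\paragraph{Reduction to short arcs.}
Remove repeated points by asserting equalities. Cover the points greedily by vertical strips of width $1/1000$, each starting at an input point, and do the same horizontally. This grid is certified with $O(q)$ instructions. Each grid cell needs to be compared only with the $O(1)$ cells at most $2000$ strips away in both directions. For two such cells, pick a point of $A$ in the first and a point of $B$ in the second. Unless their distance is within $1/200$ of $1$, all pairs between the cells have the same sign.

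The remaining subinstances have total size $O(q)$, and a bound of $o(q^{4/3})$ can be made superadditive as above. So we may treat just one of them. After a rigid motion, $A$ lies within $1/100$ of the origin and $B$ lies within $1/100$ of $(0,-1)$.

We work in the strip $|x|\le1/10$ and identify $b=(u,v)$ with the arc $y=v+g(x-u)$, where $g(z)=\sqrt{1-z^2}$. We call $u$ the \emph{direction} of the arc. The value $f(a,b)$ is the height of $a$ above the arc, times a factor between $1$ and $3$. In the relevant range, $1\le-g''\le2$. Hence the slopes of arcs with directions $u\le u'$ differ everywhere by an amount in $[u'-u,\,2(u'-u)]$. In particular, two arcs meet at most once.

\paragraph{Locations.}
Let $\ell$ be a large integer, $k=\ell^6$, and $\eta=k^{-100}$. We will prove that the cost is $O(\ell^{-1/3}q^{4/3})$ once $q$ is large in terms of $\ell$. In this section, constants in $O(\cdot)$ are absolute, while $o(\cdot)$ terms may depend on $\ell$.

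Sort the arcs by direction and cut the list into $k$ \emph{classes} of nearly equal size. Combine consecutive classes into $\ell$ \emph{groups} of $\ell^5$ classes each. For a point $p$ of the strip, let $\lambda_j(p)$ be the number of arcs of class $j$ strictly below $p$, divided by $q$. Put
\[
\Phi(p)=(\lambda_1(p),\dots,\lambda_k(p)),\qquad \psi(p)=\Big(\sum_j\lambda_j(p),\ \sum_j\frac jk\lambda_j(p)\Big)\in[0,1]^2.
\]
We call $\psi(p)$ the \emph{location} of $p$. Vectors are measured in the maximum norm unless stated otherwise.

\begin{lemma}\label{lem:lip}
For all $p,p'$, we have $\|\psi(p')-\psi(p)\|\le\|\Phi(p')-\Phi(p)\|_1\le5k\,\|\psi(p')-\psi(p)\|$.
\end{lemma}

\begin{proof}
The first inequality is clear. Suppose $p'$ is not to the left of $p$. The change, from $p$ to $p'$, of the height above an arc is a nonincreasing function of its direction. So for some $0\le i\le k$, the differences $d_j=\lambda_j(p')-\lambda_j(p)$ are nonnegative for $j\le i$ and nonpositive for $j>i$. Therefore
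\[
\tfrac12\sum_j|d_j|\le\sum_j(i+\tfrac12-j)d_j\le(2k+\tfrac12)\,\|\psi(p')-\psi(p)\|.\qedhere
\]
\end{proof}

By Lipschitz extension, $\Phi=L\circ\psi$ for a $5k$-Lipschitz map $L:\R^2\to[0,1]^k$. Divide $[0,1]^2$ into \emph{squares} of side $t$, where $1/t$ is an integer. The \emph{zone} of a square is its $k^6t$-neighborhood. A square is \emph{flat} if $L$ is within $\eta t$ of an affine map on its zone.

\begin{lemma}\label{lem:flat}
There is $t_0>0$, depending only on $k$, such that for some $t\ge t_0$ all but at most $\eta/t^2$ squares are flat.
\end{lemma}

\begin{proof}
By Rademacher's theorem, $L$ is differentiable almost everywhere. So for small $t$, and for all $z\in[0,1]^2$ outside a set of measure $\eta$, the tangent map at $z$ is within $\eta t/2$ of $L$ up to distance $(k^6+1)t$ from $z$. A square containing such a $z$ is flat, both for $L$ and for every map within $\eta t/2$ of $L$. By the Arzel\`a--Ascoli theorem, finitely many of these neighborhoods cover all possible maps $L$, restricted to a fixed bounded region containing the zones.
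\end{proof}

Fix such a $t$. Take a \emph{fine cutting}, whose cells are crossed by at most $\eta tq$ arcs. The location varies by at most $\eta t$ within a cell. The number of cells is bounded in terms of $k$. The points of $A$ on an edge or a vertex of this cutting are dealt with by $O(q)$ instructions, which assert their order among the intersections with the arcs. We remove these points.

\subsection{Charts}

A \emph{crossing} is a pair of arcs from different classes that meet inside a two-dimensional fine cell. Its location is that of the meeting point.

\begin{lemma}\label{lem:inject}
The crossings between classes $j$ and $j'$ can be mapped injectively to $(\frac1q\mathbb Z)^2$, so that a crossing at $p$ is mapped to within $\eta t$ of $(\lambda_j(p),\lambda_{j'}(p))$. Consequently, a set of diameter at most $s$, where $s\ge\eta t$, contains the locations of $O(k^4s^2q^2)$ crossings.
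\end{lemma}

\begin{proof}
The $i$-th \emph{level} of a class is the graph of the $i$-th smallest height of its arcs. The difference between a level of class $j$ and a level of class $j'$ is monotone. It cannot vanish on an interval, because the arcs are distinct. So two such levels meet at most once.

If $e$ arcs of class $j$ and $e'$ arcs of class $j'$ pass through $p$, then so do $e$ and $e'$ levels. Match the $ee'$ crossings with the $ee'$ pairs of levels, and divide the two level numbers by $q$. Since $e,e'\le\eta tq$, the first statement follows. For the second, apply Lemma~\ref{lem:lip} to each pair of classes.
\end{proof}

Two classes $j\ne j'$ are \emph{active} at a square $Q$ if $Q$ is flat and at least $k^{-3}t^2q^2$ of their crossings are located within distance $t$ of $Q$. In this case we call $\varphi=(\lambda_j,\lambda_{j'})$ a \emph{chart} at $Q$. A group is \emph{active} at $Q$ if it contains an active pair of classes.

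\begin{lemma}\label{lem:chart}
Let $\varphi$ be a chart at $Q$.
\begin{enumerate}
\item If $p$ and $p'$ are located in the zone of $Q$, then $\|\psi(p)-\psi(p')\|=O\big(k^4(\|\varphi(p)-\varphi(p')\|+\eta t)\big)$.
\item Consider a semialgebraic path that avoids the points where two arcs meet, and whose start is located within $k^6t/2$ of $Q$. If $\varphi$ varies by at most $e=O(kt)$ along the path, then the location varies by $O(k^4(e+\eta t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the zone, $\varphi$ is within $\eta t$ of an affine function of the location. Its linear part $J$ has norm $O(k)$. The lattice points of the crossings that make $\varphi$ a chart lie within $2\eta t$ of a parallelogram of area $9t^2|\det J|$ and perimeter $O(kt)$. For $q\ge1/(\eta t)$, this gives
\[
k^{-3}t^2q^2\le\big(9t^2|\det J|+O(k\eta t^2)\big)q^2.
\]
Hence $|\det J|=\Omega(k^{-3})$ and $\|J^{-1}\|=O(k^4)$, which proves (1).

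Along the path in (2), the location moves in finitely many steps of size at most $1/q$. While it is in the zone, it is within $O(k^5t)$ of its start by (1). So it never leaves the zone, and (1) applies throughout.
\end{proof}

\subsection{Removing the easy pairs}

Divide the squares into \emph{small squares} of side $\eta t$. A small square is \emph{crowded} if more than $k^5(\eta t)^2q$ points of $A$ are located in it.

For a group $G$, let $A_G$ consist of the points of $A$ located in a crowded small square or in a square where $G$ is not active. Let $\Omega$ be the union of the fine cells containing these points. We claim that only $O(q^2/k)$ pairs of arcs of $G$ meet in $\Omega$. This is clear for pairs within a class. Every other pair is a crossing located within $\eta t$ of one of the following.
\begin{itemize}
\item A square that is not flat. These account for $(\eta/t^2)\cdot O(k^4t^2q^2)$ crossings.
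\item A flat square where $G$ is not active. These account for at most $t^{-2}\cdot k^2\cdot k^{-3}t^2q^2$ crossings.
\item A crowded small square. These account for $k^{-5}(\eta t)^{-2}\cdot O(k^4(\eta t)^2q^2)$ crossings.
\end{itemize}
Each count is $O(q^2/k)$, as claimed.

Clip the arcs of $G$ to each fine cell of $\Omega$, apply the last statement of Lemma~\ref{lem:cut}, and restrict the resulting cutting to that fine cell. If $r$ is a large enough constant in terms of $k$, we obtain $O(r^2/k)$ cells in total, each crossed by at most $q/r$ arcs of $G$. Split $A_G$ into $O(r^2/k)$ sets of at most $\lceil kq/r^2\rceil$ points, each within one cell. The arcs that do not cross a cell need $O(q)$ instructions for that cell. By Lemma~\ref{lem:base},
\[
\cost(A_G\times G)=O\Big(\frac{r^2}k\Big(\frac{kq}{r^2}\cdot\frac qr\Big)^{2/3}\Big)+o(q^{4/3})=O(k^{-1/3}q^{4/3}).
\]
The sum over the $\ell$ groups is $O(q^{4/3}/\ell)$.

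Next, assign each point to the first and the last active group of its square, or to all active groups if there are at most three. If $m_G$ points are assigned to $G$, then $\sum_Gm_G\le3q$. By Lemma~\ref{lem:base} and H\"older's inequality, the pairs between the points and their assigned groups cost
\[
\sum_GO\big((m_Gq/\ell)^{2/3}+q\big)=O(\ell^{-1/3}q^{4/3}).
\]

\subsection{Constructing the frames}

Fix a square $Q$ with at least four active groups. Let $G_1$ and $G_4$ be the first and the last of them, and let $G_2,G_3$ be two others, in this order. The arcs of the groups strictly between $G_1$ and $G_4$ are the \emph{middle arcs}. Let $P$ be the set of points of $A$ located in the small squares of $Q$ that are not crowded. Then $|P|\le k^5t^2q$, and we may assume $|P|\ge2$. Only the pairs between $P$ and the middle arcs, for all such $Q$, remain to be certified.

Let $\alpha$ be the largest direction in $G_1$, let $\beta$ be the smallest in $G_4$, and put $\sigma=\beta-\alpha$. Since $G_2$ has a crossing, $\sigma>0$. Let $\nu$ be the largest direction in $G_2$. We assume $\nu-\alpha\ge\sigma/2$. The other case is the mirror image, with $G_4,G_2$ in the roles of $G_1,G_3$.

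Put $u_0=(\alpha+\nu)/2$, and use the coordinates $(x,\zeta)$ with $\zeta=(y-g(x-u_0))/\sigma$. In these coordinates, arcs of $G_1$ have slopes at most $-1/4$, arcs of $G_3$ have slopes in $[1/4,2]$, and middle arcs have slopes in $[-2,2]$. Let $\varphi_1$ and $\varphi_3$ be charts at $Q$ from $G_1$ and $G_3$.

Measure distances by the maximum norm in $(x,\zeta)$. Let $\rho$ be the smaller of $1$ and the diameter of $P$. The \emph{halo} of $a\in P$ is the set of points at distance $\prec\rho$ from $a$. The next lemma is the key step.

\begin{lemma}\label{lem:halo}
The halo of any $a\in P$ meets $O(k^5\eta tq)$ arcs of $G_1$.
\end{lemma}

\begin{proof}
There are finitely many arcs, so we can choose $0<r\prec\rho$ such that every arc meeting the halo passes within distance $r$ of $a$. Translate and scale so that $a=(0,0)$ and $r=1$. The box $\Pi=[-20,20]^2$ is in the halo. Hence every arc that meets $\Pi$ also meets $[-1,1]^2$.

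Cut the boundary of $\Pi$ into four closed pieces: the part with $x,\zeta\ge2$, the part with $x,\zeta\le-2$, and the two parts between them. Arcs of $G_1$ are decreasing, so they miss the first two pieces. An arc of $G_3$ through $[-1,1]^2$ has $\zeta\le7$ for $x\le2$, and $\zeta\le1-19/4<-2$ at $x=-20$. With the symmetric bounds, this shows that it misses the other two pieces. Thus \emph{on each of the four pieces, one of the two charts is constant}.

Choose $a'\in P$ outside the halo. Walk from $a$ to $a'$, first horizontally and then vertically. If the moves are right and up, or left and down, then both coordinates of $\varphi_1$ are monotone along the walk. Otherwise this holds for $\varphi_3$. We may move $a$ and $a'$ slightly within their fine cells and halos, and increase $r$ slightly, so that the walk and the boundary of $\Pi$ avoid the points where two arcs meet.

Both ends of the walk are located within $\eta t$ of $Q$. So the monotone chart varies by $O(kt)$, by Lemma~\ref{lem:lip}. By Lemma~\ref{lem:chart}(2), the point where the walk leaves $\Pi$ is located within $O(k^5t)$ of $Q$. Starting there, apply Lemma~\ref{lem:chart}(2) with $e=0$ to the four pieces in turn. The location varies by $O(k^4\eta t)$ on the whole boundary of $\Pi$.

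Every arc of $G_1$ that meets the halo passes below $(20,20)$ and above $(-20,-20)$. Lemma~\ref{lem:lip}, applied to these two corners, completes the proof.
\end{proof}

\begin{lemma}\label{lem:few}
Every middle arc meets the halos of at most $d=O(k^{24}\eta t^2q)$ points of $P$.
\end{lemma}

\begin{proof}
For each such point $a$, choose a point $\hat a$ of the arc in its halo. By Lemma~\ref{lem:halo}, $\|\varphi_1(a)-\varphi_1(\hat a)\|=O(k^5\eta t)$. Both coordinates of $\varphi_1$ are nondecreasing along a middle arc. So the values $\varphi_1(\hat a)$ form a chain of diameter $O(kt)$, which is covered by $O(k/\eta)$ sets of diameter $\eta t$.

By Lemma~\ref{lem:chart}(1), the points $a$ corresponding to one of these sets are located within $O(k^9\eta t)$ of each other, and hence in $O(k^{18})$ small squares. Each small square holds at most $k^5(\eta t)^2q$ points of $P$. Multiplying the three bounds proves the lemma.
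\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cert}.}
Take a \emph{coarse cutting} with $O(t^{-2})$ cells, each crossed by at most $tq$ arcs. The points of one cell are located in $O(1)$ squares. After $o(q^{4/3})$ instructions for the arcs that do not cross a cell, we are left with $O(t^{-2})$ subproblems. Each has at most $m=k^5t^2q$ points of one set $P$, and at most $n=tq$ of its middle arcs.

Divide the points of a subproblem into \emph{bands}, where two points are in the same band if their $\zeta$-coordinates differ by $\preceq\rho$. The $x$-range of $P$ has length at most $\rho$, and over this range $\zeta$ varies by at most $2\rho$ on a middle arc. So the arc comes within $\preceq\rho$ of at most one band, to which we assign it. To certify all pairs that are not in a common band, we enclose the $\zeta$-values of each arc in an interval of length $6\rho$. We then assert the sorted order of the interval endpoints and the $\zeta$-coordinates of the points. This takes $O(q)$ instructions.

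In a band, pick a point $a_0$, and let $b_0$ be the center of the arc of direction $u_0$ through $a_0$. Every point $a$ of the band is at height $\preceq\rho\sigma$ from this arc, and its abscissa is within $\rho$ of that of $a_0$. Thus $f(a,b_0)\preceq\rho\sigma$ and $\|aa_0\|\preceq\rho$. Every assigned arc $b$ is at height $\preceq\rho\sigma$ from $a_0$, and its direction is within $\sigma$ of $u_0$. Thus $f(a_0,b)\preceq\rho\sigma$ and $\|bb_0\|\preceq\sigma$. The values $a_0,b_0,\rho,\sigma$ are computed from $O(1)$ input points, so they form a frame.

If $(a,b)$ is near in this frame, then the arc $b$ meets the halo of $a$. Hence Theorem~\ref{thm:frame} applies with the value $d$ of Lemma~\ref{lem:few}. Since $11/18+2/3\ge1$, its bound is superadditive over the bands. All subproblems together cost
\[
O(t^{-2})\big(d^{1/18}m^{11/18}n^{2/3}+\omega(2q)+q\big)=O\big((k^{79}\eta)^{1/18}q^{4/3}\big)+o(q^{4/3})=O(q^{4/3}/k).
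\]
Including the easy pairs, the cost is $O(\ell^{-1/3}q^{4/3})$ for large $q$. Since $\ell$ is arbitrary, the theorem follows. \qed

\section{Distance selection}\label{sec:sel}

We now return to real inputs and prove Theorem~\ref{thm:main}. Let $s_0=n$ and $s_i=\lceil\log s_{i-1}\rceil^9$ for $i=1,2,3$. Put $s=s_3=\Theta((\log\log\log n)^9)$. Applying Lemma~\ref{lem:part} with the sizes $s_1,\dots,s_i$ in turn gives the \emph{$i$-th partition}. It has $O((n/s_i)^{4/3})$ subproblems with at most $s_i$ points per side. Its construction time and the total size of its resolved bicliques are $O(n^{4/3}s_i^{-2/9})$.

\subsection{From certificates to a decision tree}

The search procedure below is the one of Chan and Zheng~\cite{CZ}, which builds on Fredman~\cite{Fr}. Precomputing a tree whose depth is not known explicitly is familiar from~\cite{PR}. We use the fact that $s^{O(1)}$ polynomials of bounded degree in $O(s)$ variables have $2^{O(s\log s)}$ sign patterns~\cite{PoR}.

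\begin{lemma}\label{lem:tree}
In $O(n)$ time one can construct an algebraic computation tree of depth $o(s^{4/3})$ that determines the sign matrix of any instance with $|A|=|B|=s$.
\end{lemma}

\begin{proof}
First fix a complete family for some size $q$, with programs of length at most $w$. Constants in $O_*(\cdot)$ may depend on this family. Consider all predicates stating that an input point lies in a cell determined by $O(1)$ input circles, and all predicates stating that a program of the family accepts a given subinstance. These are $s^{O_*(1)}$ semialgebraic predicates of complexity $O_*(1)$ in $4s+1$ variables. So they have $2^{O_*(s\log s)}$ realizable truth patterns. We maintain a set of candidate patterns that contains the true one. This bookkeeping adds nothing to the depth of the tree.

A \emph{search} is given at most $s^{0.1}$ predicates, at least one of them true, and must find a true one. Discard the candidates in which none of them holds, and test the predicate that holds in the most candidates. If the test fails, discard those candidates and repeat. A failure removes at least an $s^{-0.1}$ fraction of the candidates. Hence all searches together have $O_*(s^{1.1}\log s)$ failures.

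Use the two rounds of cuttings in Lemma~\ref{lem:part}, with $r=(s/q)^{1/3}$, to obtain $O((s/q)^{4/3})$ subproblems of size $q$. Smaller ones are padded by repeating points. The cuttings take $O(sr)$ steps and require $O(sr)$ point locations. Each point location takes $O(1)$ searches, since one search can descend $\Omega(\log s)$ levels. The resolved bicliques are now determined and need not be listed. For each subproblem, one more search finds a program that accepts it. The depth is
\[
O\big((q^{-1/3}+w/q^{4/3})\,s^{4/3}\big)+O_*(s^{1.1}\log s).
\]

With a decision procedure for the reals~\cite{Co}, we can list the realizable patterns and the feasible branches. So for a fixed family, the tree can be built in time doubly exponential in a polynomial of $s$, which is $n^{o(1)}$. The same procedure decides whether a family is complete. We enumerate all complete families for all sizes in a fixed order and build their trees one after another, skipping the families that are too large for $s$. We stop after $n$ steps and keep the shallowest tree. Every fixed family is reached when $n$ is large. By Theorem~\ref{thm:cert}, $q^{-1/3}+w/q^{4/3}$ takes arbitrarily small values, so the depth is $o(s^{4/3})$.
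\end{proof}

Run this tree on each subproblem of the third partition, and read the counts from a precomputed table. This counts the distances that are at most $\delta$ in $o(n^{4/3})$ time, which is the second statement of Theorem~\ref{thm:main}.

\subsection{Algorithm description}

Let $\delta^*$ be the $K$-th smallest distance, and let $\kappa(\delta)$ be the number of distances that are at most $\delta$. Sorting tells us whether $\delta^*=0$, so assume $\delta^*>0$. We maintain values $0<\alpha\le\delta^*\le\beta$ and stop if they become equal. Initially $\alpha$ is the smallest distance between distinct points of $A\cup B$, found in $O(n\log n)$ time, and $\beta$ exceeds all distances. Let $N=|S\cap(\alpha,\beta)|$.

A \emph{summary with error $e$} consists of a number $\kappa_0$ and a list of positively weighted values in $(\alpha,\beta)$, with the following property. If $\hat\kappa(\delta)$ is $\kappa_0$ plus the total weight of the values that are at most $\delta$, then $|\hat\kappa(\delta)-\kappa(\delta)|\le e$ for all $\delta\in[\alpha,\beta)$.

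\begin{lemma}\label{lem:prune}
Given a summary and its error bound $e$, we can update $\alpha$ and $\beta$ so that $N\le4e$, in time linear in the length of the summary.
\end{lemma}

\begin{proof}
Let $\alpha'$ be the least $\delta\in[\alpha,\beta)$ with $\hat\kappa(\delta)\ge K-e$, or $\beta$ if there is none. Define $\beta'$ in the same way with $K+e$. Both are found by linear-time weighted selection~\cite{BFPRT}. If $\delta^*<\beta$, then $\hat\kappa(\delta^*)\ge K-e$. If $\beta'<\beta$, then $\kappa(\beta')\ge K$. Thus $\alpha'\le\delta^*\le\beta'$. If $\alpha'<\beta'$, then $\kappa(\alpha')\ge K-2e$, while $\kappa(\delta)<K+2e$ for $\alpha'\le\delta<\beta'$.
\end{proof}

\paragraph{Computing a summary.}
Construct the $i$-th partition for the radii $\alpha$ and $\beta$. The resolved bicliques with distances at most $\alpha$ contribute their numbers of pairs to $\kappa_0$. For a resolved biclique $A'\times B'$ with distances in $(\alpha,\beta)$, compute $\eps$-approximations $A''\subseteq A'$ and $B''\subseteq B'$ for disks. These preserve the fraction of points in every disk up to $\eps$. They have size $O(\eps^{-3})$ and are computed deterministically in $O(\eps^{-7})$ time per point~\cite{CM}.

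List the distances of $A''\times B''$, with equal weights summing to $|A'||B'|$. Replacing one side at a time shows that the error is at most $2\eps|A'||B'|$ for every $\delta$. The sum of these bounds is known to the algorithm and is at most $2\eps N$. The time is $O(\eps^{-7}n^{4/3}s_i^{-2/9})$.

\paragraph{The phases $i=1,2,3$.}
Take $\eps=1/16$ and ignore the subproblems, which adds $O(n^{4/3}s_i^{2/3})$ to the error. By Lemma~\ref{lem:prune}, an iteration replaces $N$ by at most $N/2+O(n^{4/3}s_i^{2/3})$. Phase $i$ starts with $N=O(n^{4/3}s_{i-1}^{2/3})$. After $O(\log s_{i-1})=O(s_i^{1/9})$ iterations, we have $N=O(n^{4/3}s_i^{2/3})$. The phase takes $O(n^{4/3}s_i^{-1/9})=o(n^{4/3})$ time.

\paragraph{The fourth phase.}
We can afford only $O(1)$ iterations that use Lemma~\ref{lem:tree}, so each of them must prune by a large factor. Use the third partition with $\eps=s^{-1/40}$. Since $7/40<2/9$, the resolved bicliques take $o(n^{4/3})$ time.

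For each subproblem, run the tree with $\alpha$ and with $\beta$. The two sign matrices give the contribution to $\kappa_0$ and the set $E$ of index pairs with distance in $(\alpha,\beta)$. Over all instances and all $\delta$, only $2^{O(s\log s)}$ sets of index pairs have the form $\{(i,j):\|a_ib_j\|\le\delta\}$. By Hoeffding's inequality and the union bound, some sample of $O(\eps^{-2}s\log s)=o(s^{4/3})$ elements of $E$ estimates the fraction of $E$ in every such set to within $\eps$. The sample depends only on $E$.

We tabulate the counts, the sets $E$, and the samples in advance by exhaustive search, for all pairs of sign matrices and all amounts of padding. This takes $n^{o(1)}$ time. We add the sampled distances to the summary, with equal weights summing to $|E|$.

The total error is now at most $2\eps N$. An iteration therefore takes $o(n^{4/3})$ time and replaces $N$ by at most $8\eps N$. After $40$ iterations, $N=O(n^{4/3}s^{-1/3})$.

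\subsection{The distance-reporting step}

Construct the third partition once more, and run the tree with $\alpha$ and $\beta$. This gives $\kappa(\alpha)$ exactly. Using the resolved bicliques and the tabulated sets $E$, list $S\cap(\alpha,\beta)$ in $O(N)+o(n^{4/3})=o(n^{4/3})$ time. If $K\le\kappa(\alpha)$, then $\delta^*=\alpha$. If $K>\kappa(\alpha)+N$, then $\delta^*=\beta$. Otherwise $\delta^*$ has rank $K-\kappa(\alpha)$ in the list and is found by linear-time selection. This proves Theorem~\ref{thm:main}. \qed

\section{The asymmetric case}\label{sec:asym}

For $|A|=m\le|B|=n$, the bound of Wang~\cite{W26} is $O(n\log^2m+m^{2/3}n^{2/3})$. The next theorem improves it to $o(m^{2/3}n^{2/3})$ whenever $n=o(m^2/\log^6m)$, that is, whenever its first term is of lower order than its second.

\begin{theorem}\label{thm:asym}
For $m\le n\le m^2$, the $K$-th smallest distance between $A$ and $B$ can be computed deterministically in $O(n\log m\log(2n/m))+o(m^{2/3}n^{2/3})$ time as $m^2/n\to\infty$.
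\end{theorem}

\begin{proof}
Begin every partition with one application of Lemma~\ref{lem:part}, with the circles centered at $A$ and $r=n/m$. This step takes $O(n\log2r)$ time and leaves $O(r^2)$ subproblems with at most $n'=\lceil m^2/n\rceil$ points per side. Note that $r^2n'^{4/3}=O((mn)^{2/3})$.

First run $O(\log m)$ iterations with $\eps=1/16$ that use only this step and ignore the subproblems. By Lemma~\ref{lem:prune}, they reduce $N$ to $O(r^2n'^2)$. Then run the four phases and the reporting step with $s_0=n'$, partitioning each subproblem as before and forming one common summary.

The work within the subproblems is $r^2\cdot o(n'^{4/3})=o((mn)^{2/3})$. The bicliques of the first step are built and summarized $O(\log m)$ times with $\eps=1/16$, and $O(1)$ times with $\eps^{-7}=O(\log m)$. This takes $O(n\log m\log2r)$ time in total.
\end{proof}

\end{document}
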